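\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\prt}{\operatorname{part}}
\newcommand{\nnr}{\operatorname{rank}_{+}}

\title{Unique disjointness has deterministic communication\\
complexity $n\log_2(3/2)+\Theta(\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sergeev proved that the $2^n\times 2^n$ unique disjointness matrix has covering
rank at most $n^{O(1)}(3/2)^n$ and partition rank $O(1.89^n)$. We prove the bound
$O(n^{5/2}(3/2)^n)$ for the partition rank, for the nonnegative rank, and even for
the number of leaves of a deterministic protocol. We also show that the covering
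rank is $O(n^2(3/2)^n)$ and $\Omega(\sqrt n\,(3/2)^n)$. The latter improves the
Kaibel--Weltge lower bound by a factor of order $\sqrt n$. Finally, we show that
the matrix $(1-|a\cap b|)^2$ has nonnegative rank $(3/2)^{n+o(n)}$. This disproves
the conjecture of Vandaele, Gillis, Glineur and Tuyttens that its nonnegative rank
is $2^n$.
\end{abstract}

\section{Introduction}

The \emph{unique disjointness matrix} $U_n$ is the partial matrix, indexed by
subsets $a,b\subseteq[n]$, whose entry is $1$ if $a\cap b=\varnothing$, is $0$ if
$|a\cap b|=1$, and is undefined otherwise. A \emph{rectangle} is a product
$A\times B$ of two families of subsets of $[n]$. It is \emph{valid} if it contains
no pair with $|a\cap b|=1$. We study four quantities.
\begin{itemize}
\item The \emph{covering rank} (OR-rank) $\cov(U_n)$ is the least number of valid
rectangles that cover all $3^n$ disjoint pairs.
\item The \emph{nonnegative rank} $\nnr(U_n)$ is the least number of nonnegative
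rank-one matrices whose sum agrees with $U_n$ on all defined entries. We use the
same notation for fully defined matrices.
\item The \emph{partition rank} (SUM-rank) $\prt(U_n)$ is the least number of
valid rectangles that cover each disjoint pair exactly once.
\item The \emph{deterministic communication complexity} $D(U_n)$ is the least
worst-case number of bits in a deterministic protocol in which Alice holds $a$,
Bob holds $b$, and the transcript determines $U_n[a,b]$ whenever this entry is
defined.
\end{itemize}
The inputs that produce a given transcript form a rectangle, and so does the
support of a rank-one matrix. Hence
\begin{equation}\label{eq:chain}
\cov(U_n)\le\nnr(U_n)\le\prt(U_n)\le 2^{D(U_n)}.
\end{equation}
Throughout, $n\ge1$ and logarithms are to base $2$.

\subsection*{Previous results}

Exponential lower bounds go back to Razborov \cite{Raz}. The best previous
asymptotic lower bound is $\cov(U_n)\ge(3/2)^n$, due to Kaibel and Weltge
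\cite{KW}. Weltge \cite{Wel} showed $\cov(U_n)=O(3^{n/2})$. Sergeev \cite{Ser}
recently proved
\[
\cov(U_n)\le n^{O(1)}(3/2)^n
\qquad\text{and}\qquad
\prt(U_n)=O\bigl(n^3(3/\sqrt[3]{4})^n\bigr)=O(1.89^n).
\]
This determined the exponential growth rate of the first quantity in
\eqref{eq:chain}. For the second and third it left the rate between $1.5$ and
$1.89$. For $D(U_n)$ we know of no earlier bound that improves the leading
constant in the trivial bound $n+1$.

An important completion of $U_n$ is
\[
M_n[a,b]=(1-|a\cap b|)^2 .
\]
Fiorini, Massar, Pokutta, Tiwary and de Wolf \cite{FMPTW} showed that $\nnr(M_n)$
is a lower bound on the extension complexity of the correlation polytope.
Vandaele, Gillis, Glineur and Tuyttens \cite[Conjecture~4]{VGGT} conjectured that
$\nnr(M_n)=2^n$. Recent computations for $U_n$ and $M_n$ with small $n$ appear in
\cite{BVG,EKS}.

\subsection*{New results}

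Our main theorem extends Sergeev's bound $n^{O(1)}(3/2)^n$ from the smallest
quantity in \eqref{eq:chain} to the largest.

\begin{theorem}\label{thm:main}
For every $n$,
\[
\prt(U_n)\le 34\,n^{5/2}(3/2)^n
\qquad\text{and}\qquad
D(U_n)\le n\log(3/2)+\tfrac52\log n+8 .
\]
The protocol consists of one message from Alice, one message from Bob, and a final
answer bit.
\end{theorem}

For the covering rank we give a smaller explicit polynomial factor, and we show
that some polynomial factor is necessary.

\begin{theorem}\label{thm:cover}
$\displaystyle
\bigl(\sqrt{\pi/18}-o(1)\bigr)\sqrt n\,(3/2)^n\le\cov(U_n)\le 2n(n+1)(3/2)^n .$
\end{theorem}

These two theorems and \eqref{eq:chain} give the following.

\begin{corollary}
Each of $\cov(U_n)$, $\nnr(U_n)$ and $\prt(U_n)$ equals $n^{\Theta(1)}(3/2)^n$, and
\[
D(U_n)=n\log(3/2)+\Theta(\log n).
\]
\end{corollary}

Since $\nnr(M_n)\ge\cov(U_n)$, Theorem~\ref{thm:cover} also raises the lower bound
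of \cite{KW} on the extension complexity of the correlation polytope to
$\Omega(\sqrt n\,(3/2)^n)$.

The upper bounds above are free to choose the undefined entries. Our last theorem
shows that the growth rate stays the same when these entries are prescribed by a
fixed polynomial in $|a\cap b|$.

\begin{theorem}\label{thm:poly}
Let $f$ be a real polynomial with $f(k)\ge0$ for all integers $k\ge0$, and let
$M_n^f[a,b]=f(|a\cap b|)$. Then, as $n\to\infty$,
\[
\nnr(M_n^f)\le(3/2)^n\,2^{O_f(\sqrt{n\log n})}.
\]
If $f(0)>0$ and $f(1)=0$, then $\nnr(M_n^f)=(3/2)^{n+o(n)}$. In particular
$\nnr(M_n)=(3/2)^{n+o(n)}$, so the conjecture $\nnr(M_n)=2^n$ fails for all
large $n$.
\end{theorem}

\section{The protocol: proof of Theorem~\ref{thm:main}}

The idea is as follows. Suppose $|a|=p\le n/2$. Alice names a set $W\supseteq a$
of size $2p$ from a fixed list. Up to polynomial factors, a list of length
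$\binom np4^{-p}$ suffices. If $|a\cap b|\le1$, then from Alice's point of view
there are only $(p+1)2^p$ possibilities for $b\cap W$. So a hash of $b\cap W$ with
about $p$ bits tells her the answer, provided that she chooses the hash function.
The number of transcripts is then about
\[
\sum_p\binom np4^{-p}\,2^p=(3/2)^n .
\]
Naming a superset of one's input is the basic step of the H{\aa}stad--Wigderson
protocol \cite{HW}. Letting the receiver choose a hash function to obtain zero
error is the idea of Orlitsky's two-message protocol \cite{Orl}.

We prove a slightly more general statement, which we need for
Theorem~\ref{thm:poly}. Fix an integer $t\ge1$. Let $H$ be a matrix over $\F_2$
with $r(H)$ rows and with columns $h_1,\dots,h_n$. For $a,e\subseteq[n]$ write
\[
He=\sum_{i\in e}h_i,
\qquad
V_H(a)=\operatorname{span}\{h_i: i\notin a\}.
\]
Call $H$ \emph{good for $a$} if $He\notin V_H(a)$ for every $e\subseteq a$ with
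$1\le|e|\le t$.

\begin{lemma}\label{lem:list}
There is a list $\mathcal H$ of matrices that contains a good matrix for every
$a\subseteq[n]$ and satisfies
\[
Z:=\sum_{H\in\mathcal H}2^{r(H)}\le 34\,n^{t+3/2}(3/2)^n .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the integer with $2n^t\le2^\ell<4n^t$. For $0\le p\le n$ put
\[
w_p=\min(2p,n),\qquad r_p=w_p-p+\ell,\qquad
\pi_p=\binom{w_p}{p}\Big/\binom np .
\]
Choose a random matrix $H$ with $r_p$ rows as follows. Pick a uniformly random set
$W\subseteq[n]$ of size $w_p$. Let the columns indexed by $W$ be independent and
uniform in $\F_2^{r_p}$, and let all other columns be zero.

Fix $a$ with $|a|=p$. The probability that $a\subseteq W$ is $\pi_p$. Condition on
such a set $W$ and on the columns indexed by $W\setminus a$. This fixes $V_H(a)$,
which has dimension at most $w_p-p$. For each nonempty $e\subseteq a$ the vector
$He$ is still uniform, so it lies in $V_H(a)$ with probability at most
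$2^{-\ell}$. There are at most $n^t$ sets $e$ with $1\le|e|\le t$, and
$n^t2^{-\ell}\le1/2$. Hence $H$ is good for $a$ with probability at least
$\pi_p/2$.

Take $N_p=\lceil2n/\pi_p\rceil\le3n/\pi_p$ independent copies of $H$. The
probability that some $p$-set has no good matrix among them is at most
$2^n(1-\pi_p/2)^{N_p}\le2^ne^{-n}<1$. Fix a successful outcome for each $p$, and
let $\mathcal H$ be the concatenation of these lists. Then
\begin{equation}\label{eq:Z}
Z=\sum_{p=0}^nN_p2^{r_p}\le12\,n^{t+1}\sum_{p=0}^n\frac{2^{w_p-p}}{\pi_p}.
\end{equation}

For $p\le n/2$ we have $\binom{2p}{p}\ge4^p/\sqrt{2n}$. This is trivial for $p=0$
and otherwise follows from the standard bound $\binom{2p}p\ge4^p/(2\sqrt p)$.
Therefore
\[
\sum_{p\le n/2}\frac{2^{w_p-p}}{\pi_p}
\le\sqrt{2n}\sum_{p=0}^n\binom np2^{-p}=\sqrt{2n}\,(3/2)^n .
\]
For $p>n/2$ we have $w_p=n$ and $\pi_p=1$, so
\[
\sum_{p>n/2}\frac{2^{w_p-p}}{\pi_p}=\sum_{p>n/2}2^{n-p}
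\le2^{(n+1)/2}\le\sqrt{2n}\,(3/2)^n .
\]
Substituting into \eqref{eq:Z} and using $24\sqrt2<34$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:protocol}
For all $n,t\ge1$ there is a deterministic protocol, defined on all pairs $(a,b)$,
that accepts if $a\cap b=\varnothing$ and rejects if $1\le|a\cap b|\le t$. The
numbers of accepting and of rejecting transcripts are each at most
$34\,n^{t+3/2}(3/2)^n$. The protocol uses at most
$n\log(3/2)+(t+\frac32)\log n+8$ bits.
\end{proposition}

\begin{proof}
Take $\mathcal H$ and $Z$ from Lemma~\ref{lem:list}, and put
$z=\lceil\log Z\rceil$. We have $\sum_{H\in\mathcal H}2^{-(z-r(H))}\le1$. By
Kraft's inequality the members of $\mathcal H$ can be given prefix-free binary
names, where the name of $H$ has length $z-r(H)$. The protocol is:
\begin{enumerate}
\item Alice sends the name of the first $H\in\mathcal H$ that is good for $a$.
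\item Bob sends $Hb$, using $r(H)$ bits.
\item Alice announces ``accept'' if $Hb\in V_H(a)$, and ``reject'' otherwise.
\end{enumerate}
We have $Hb=H(b\setminus a)+H(a\cap b)$, and the first term lies in $V_H(a)$. So
the protocol accepts exactly when $H(a\cap b)\in V_H(a)$. This holds if
$a\cap b=\varnothing$. It fails if $1\le|a\cap b|\le t$, because $H$ is good
for $a$.

There are at most $Z$ possibilities for the first two messages together. The total
number of bits is $z+1\le\log Z+2$, and $\log34+2<8$.
\end{proof}

Now take $t=1$. The rectangles of the accepting transcripts are valid and pairwise
disjoint, and they cover all disjoint pairs. This proves
Theorem~\ref{thm:main}.\qed

\section{The covering rank: proof of Theorem~\ref{thm:cover}}

\subsection{The lower bound}

Kaibel and Weltge showed that a valid rectangle contains at most $2^n$ disjoint
pairs. We show that only $O(2^n/\sqrt n)$ of these can have the typical sizes
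$|a|,|b|\approx n/3$.

Fix a valid rectangle $A\times B$. For $S\subseteq[n]$ define
\[
\alpha(S)=\bigcup\{a\in A: a\subseteq S\},
\qquad
\beta(S)=\bigcup\{b\in B: b\subseteq S\},
\]
and write $\overline S=[n]\setminus S$. Both maps are monotone under inclusion.
Validity has the following consequence.
\begin{quote}
$(\ast)$ If $S$, $T$ and $\{i\}$ are pairwise disjoint, then $i$ does not belong
to both $\alpha(S\cup\{i\})$ and $\beta(T\cup\{i\})$.
\end{quote}
Indeed, otherwise there are $a\in A$ and $b\in B$ with
$i\in a\subseteq S\cup\{i\}$ and $i\in b\subseteq T\cup\{i\}$, and then
$a\cap b=\{i\}$.

\begin{lemma}\label{lem:onto}
Every disjoint pair $(a,b)\in A\times B$ equals $(\alpha(S),\beta(\overline S))$
for some $S\subseteq[n]$.
\end{lemma}

\begin{proof}
Consider the pairs $(S,T)$ of disjoint sets with $\alpha(S)=a$ and $\beta(T)=b$.
The pair $(a,b)$ is one of them. Choose one with $|S|+|T|$ maximal, and suppose
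that some $i\in[n]$ lies outside $S\cup T$. By maximality,
$\alpha(S\cup\{i\})\ne\alpha(S)$. So some member of $A$ is contained in
$S\cup\{i\}$ but not in $S$, which gives $i\in\alpha(S\cup\{i\})$. In the same way
$i\in\beta(T\cup\{i\})$. This contradicts $(\ast)$. Hence $T=\overline S$.
\end{proof}

Lemma~\ref{lem:onto} already gives the Kaibel--Weltge bound $2^n$. To improve it
we use a random maximal chain, as in Lubell's proof of Sperner's theorem.

\begin{lemma}\label{lem:chain}
Let $p>n/4$ be real. A valid rectangle contains at most
\[
\frac{n}{4p-n}\binom{n}{\lfloor n/2\rfloor}
\]
disjoint pairs $(a,b)$ with $|a|\ge p$ and $|b|\ge p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onto} it suffices to bound the size of
\[
K=\{S\subseteq[n]:\ |\alpha(S)|\ge p,\ |\beta(\overline S)|\ge p\}.
\]
Let $x_1,\dots,x_n$ be a uniformly random ordering of $[n]$. Put
$S_k=\{x_1,\dots,x_k\}$ and $I=\{k:S_k\in K\}$. As $k$ grows, $|\alpha(S_k)|$ is
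nondecreasing and $|\beta(\overline{S_k})|$ is nonincreasing. So $I$ is an
interval, possibly empty. It lies in $\{1,\dots,n-1\}$ because $p>0$. Define
\[
I_A=\{k: k\in I,\ x_k\in\alpha(S_k)\},
\qquad
I_B=\{k+1: k\in I,\ x_{k+1}\in\beta(\overline{S_k})\}.
\]
An index $j\in I_A\cap I_B$ would violate $(\ast)$ with $S=S_{j-1}$,
$T=\overline{S_j}$ and $i=x_j$. So $I_A$ and $I_B$ are disjoint subsets of
$I\cup(I+1)$. Since $I$ is an interval,
\begin{equation}\label{eq:interval}
|I_A|+|I_B|\le|I|+1 .
\end{equation}

Given $S_k$, the element $x_k$ is uniform in $S_k$ and the element $x_{k+1}$ is
uniform in $\overline{S_k}$. Hence
\[
\E\bigl(|I_A|+|I_B|\bigr)
\ge\sum_{k=1}^{n-1}\Pr[S_k\in K]\Bigl(\frac pk+\frac p{n-k}\Bigr)
\ge\frac{4p}{n}\,\E|I| .
\]
With \eqref{eq:interval} this gives $\E|I|\le n/(4p-n)$. On the other hand,
\[
\E|I|=\sum_{S\in K}\binom n{|S|}^{-1}\ge|K|\binom n{\lfloor n/2\rfloor}^{-1}.
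\qedhere
\]
\end{proof}

Take $p=n/3-n^{2/3}$ with $n$ large. In a uniformly random disjoint pair, each of
$|a|$ and $|b|$ is binomial with parameters $n$ and $1/3$. By Chebyshev's
inequality, $(1-o(1))3^n$ disjoint pairs have $|a|,|b|\ge p$. By
Lemma~\ref{lem:chain} and Stirling's formula, a valid rectangle contains at most
$(3+o(1))\,2^n\sqrt{2/(\pi n)}$ of them. Dividing gives the lower bound in
Theorem~\ref{thm:cover}.

\subsection{The upper bound}

We use rectangles of the same kind as in \cite{Ser}, but we avoid the greedy
covering step. Its place is taken by the theorem of Kuang and Wang \cite{KuW} (see
also \cite{Torus}) that $\{0,1,2\}^n$ can be covered by at most $2(3/2)^n$ binary
subcubes. The next lemma restates that theorem in our notation. We include a proof
for completeness.

\begin{lemma}[Kuang--Wang]\label{lem:boxes}
There is a family of at most $2(3/2)^n$ pairs $(T,X)$ of disjoint subsets of $[n]$
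such that every disjoint pair $(a,b)$ satisfies, for some member of the family,
\begin{equation}\label{eq:box}
a\cap T=\varnothing,\qquad b\subseteq T\cup X,\qquad a\cap X=X\setminus b .
\end{equation}
\end{lemma}

\begin{proof}
Given a graph on $[n]$, call a set $T$ \emph{even} if each of its vertices has an
even number of neighbours in $T$. In a uniformly random graph, a nonempty set $T$
is even with probability $2^{1-|T|}$. So some graph has at most
$\sum_T2^{1-|T|}=2(3/2)^n$ even sets. Fix such a graph. Pair each even set $T$
with the set $X$ of vertices that have an odd number of neighbours in $T$. Then
$X\cap T=\varnothing$.

Let $a$ and $b$ be disjoint. Let $\Gamma$ be the adjacency matrix over $\F_2$ of
the subgraph induced on $[n]\setminus a$, with its diagonal replaced by the
indicator vector $\mathbf 1_b$. Since $\Gamma$ is symmetric, every
$y\in\ker\Gamma$ satisfies $\mathbf 1_b^{\top}y=y^{\top}\Gamma y=0$. Thus
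$\mathbf 1_b\in(\ker\Gamma)^\perp=\operatorname{im}\Gamma$, and
$\Gamma\mathbf 1_T=\mathbf 1_b$ for some $T\subseteq[n]\setminus a$. The equations
indexed by $i\in T$ say that $T$ is even. The equations indexed by
$i\notin a\cup T$ say that $i\in X$ if and only if $i\in b$. This gives
\eqref{eq:box}.
\end{proof}

Following Graham and Sloane \cite{GS}, give each set $Y\subseteq[n]$ the colour
\[
\chi(Y)=\Bigl(|Y|,\ \sum_{i\in Y}i\bmod n\Bigr).
\]
There are at most $n(n+1)$ colours. If $\chi(Y)=\chi(Y')$, then
$|Y\setminus Y'|\ne1$. Otherwise $Y'$ would arise from $Y$ by replacing one element
with another, which changes the sum modulo $n$.

For each pair $(T,X)$ from Lemma~\ref{lem:boxes} and each colour $\gamma$, take the
rectangle
\[
\{a: a\cap T=\varnothing,\ \chi(a\cap X)=\gamma\}\times
\{b: b\subseteq T\cup X,\ \chi(X\setminus b)=\gamma\}.
\]
On this rectangle $a\cap b=(a\cap X)\setminus(X\setminus b)$ is a difference of two
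sets of the same colour, so the rectangle is valid. By \eqref{eq:box} these
rectangles cover all disjoint pairs. There are at most $2n(n+1)(3/2)^n$ of them.
This completes the proof of Theorem~\ref{thm:cover}.\qed

\section{Prescribed entries: proof of Theorem~\ref{thm:poly}}

We split $[n]$ into short blocks and run the protocol on each block. To see why
this helps, take $f(k)=(k-1)^2$ and let $k_j$ be the size of the intersection in
block $j$. If some block is rejected, the players exchange their inputs on it and
find $c\ge1$ common elements. Then $f(|a\cap b|)$ is a polynomial with nonnegative
coefficients in the remaining $k_j$. If all blocks are accepted, then no $k_j$
equals $1$, so every term on the right of
\[
\Bigl(\sum_jk_j-1\Bigr)^2=1+\sum_jk_j(k_j-2)+2\sum_{i<j}k_ik_j
\]
is nonnegative. In both cases each term depends on at most two blocks, so it has
small nonnegative rank.

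We now treat a general $f$. The constant case is trivial, so let $f$ have degree
$d\ge1$. Its leading coefficient $\lambda$ is positive. Write
\[
f(c+x)=\sum_{e=0}^d g_e(c)\,x^e .
\]
Here $g_d(c)=\lambda$, and each $g_e(c)=f^{(e)}(c)/e!$ is positive for large $c$.
So we can fix integers $s,t\ge1$, depending only on $f$, such that
\begin{align}
g_e(c)&\ge0 &&\text{for all $e$ and all integers } c\ge s,\label{eq:s}\\
\sum_{e<d}|g_e(c)|&\le\lambda t &&\text{for } c=0,1,\dots,s-1.\label{eq:t}
\end{align}
For a finite index set $N$, group monomials by the set of variables they contain:
\begin{equation}\label{eq:expand}
f\Bigl(c+\sum_{j\in N}x_j\Bigr)=\sum_{J\subseteq N,\ |J|\le d}G_{c,J}(x).
\end{equation}
That is, $G_{c,J}$ consists of the monomials that contain exactly the variables
$x_j$ with $j\in J$.

\begin{lemma}\label{lem:positive}
Let $c$ and $k_j$ $(j\in N)$ be nonnegative integers. Suppose that $c\ge s$, or
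that no $k_j$ lies in $\{1,\dots,t\}$. Then $G_{c,J}(k)\ge0$ for every $J$.
\end{lemma}

\begin{proof}
If $c\ge s$, then all coefficients of $G_{c,J}$ are nonnegative by \eqref{eq:s}.
So let $c<s$. We have $G_{c,\varnothing}=f(c)\ge0$, and $G_{c,J}(k)=0$ if $k_j=0$
for some $j\in J$. In the remaining case $J\ne\varnothing$ and $k_j>t$ for all
$j\in J$.

Let $P_e$ be the sum of the products $k_{j_1}\cdots k_{j_e}$ over all words
$(j_1,\dots,j_e)\in J^e$ that use every letter of $J$. Then
$G_{c,J}(k)=\sum_eg_e(c)P_e$. Appending a fixed letter of $J$ to each word shows
that $P_{e+1}\ge tP_e$. Hence $0\le P_e\le P_d/t$ for $e<d$. By \eqref{eq:t},
\[
G_{c,J}(k)\ge P_d\Bigl(\lambda-\frac1t\sum_{e<d}|g_e(c)|\Bigr)\ge0 .
\qedhere
\]
\end{proof}

Let $n\ge2$ and $L=\lceil\sqrt{n\log n}\,\rceil$. Partition $[n]$ into
$m=\lceil n/L\rceil$ nonempty blocks $E_1,\dots,E_m$ of size at most $L$, and put
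$k_j=|a\cap b\cap E_j|$. Consider the following deterministic protocol.
\begin{enumerate}
\item On each block, run the protocol of Proposition~\ref{prop:protocol} with
parameter $t$. A rejected block has $k_j\ge1$, and an accepted block has
$k_j\notin\{1,\dots,t\}$.
\item \emph{Open} the first $s$ rejected blocks, or all rejected blocks if there
are fewer than $s$. To open block $j$, the players send $a\cap E_j$ and
$b\cap E_j$.
\end{enumerate}
The transcripts partition the set of \emph{all} pairs $(a,b)$ into at most
\begin{equation}\label{eq:count}
4^{sL}\prod_{j=1}^m68\,|E_j|^{t+3/2}(3/2)^{|E_j|}
\le4^{sL}\bigl(68L^{t+3/2}\bigr)^m(3/2)^n
\end{equation}
rectangles.

Fix one such rectangle $R$. The set $N$ of unopened blocks and the number
$c=\sum_{j\notin N}k_j$ are constant on $R$. If some unopened block was rejected,
then $s$ rejected blocks were opened, so $c\ge s$. Otherwise no $k_j$ with $j\in N$
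lies in $\{1,\dots,t\}$. In both cases Lemma~\ref{lem:positive} applies at every
point of $R$. So \eqref{eq:expand} writes the restriction of $M_n^f$ to $R$ as a
sum of at most $(m+1)^d$ nonnegative matrices, one for each $J$.

In the matrix for $J$, the row indexed by $a$ depends only on
$a\cap\bigcup_{j\in J}E_j$. This matrix therefore has at most $2^{dL}$ distinct
rows, so its nonnegative rank is at most $2^{dL}$. Extending it by zeros outside
$R$ does not change its nonnegative rank. Summing over all $J$ and $R$ and using
\eqref{eq:count}, we obtain
\[
\nnr(M_n^f)\le(m+1)^d\,2^{(d+2s)L}\bigl(68L^{t+3/2}\bigr)^m(3/2)^n
=(3/2)^n\,2^{O_f(L+m\log L)} .
\]
Since $L+m\log L=O(\sqrt{n\log n})$, this is the claimed upper bound.

Finally, suppose $f(0)>0$ and $f(1)=0$. In any nonnegative factorization of
$M_n^f$, the supports of the rank-one terms are valid rectangles that cover all
disjoint pairs. So $\nnr(M_n^f)\ge\cov(U_n)$, and Theorem~\ref{thm:cover} gives the
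matching lower bound.\qed

\section{What remains open}

We have not determined the exact polynomial factors. After division by $(3/2)^n$,
the covering rank is between $\Omega(n^{1/2})$ and $O(n^2)$, and the nonnegative
and partition ranks are between $\Omega(n^{1/2})$ and $O(n^{5/2})$. We also do not
know whether $\nnr(M_n)\le n^{O(1)}(3/2)^n$.

Our results give no upper bound on the extension complexity of the correlation
polytope itself. They do show that a lower bound of $(3/2+\varepsilon)^n$ for it
cannot come from $U_n$, from $M_n$, or from $M_n^f$ for any fixed $f$.

\begin{thebibliography}{99}

\bibitem{BVG}
T.~Baeckelant, A.~Vandaele, N.~Gillis,
\emph{Computing lower bounds on the nonnegative rank via non-convex optimization
solvers}, arXiv:2605.14058 (2026).

\bibitem{Torus}
\emph{Cubes in the torus}, preprint, arXiv:2608.16883 (2026).

\bibitem{EKS}
T.~Engel, T.~Kalinowski, M.~Schymura,
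\emph{Computing lower bounds on the non-negative rank via SAT solvers},
arXiv:2610.11950 (2026).

\bibitem{FMPTW}
S.~Fiorini, S.~Massar, S.~Pokutta, H.~R.~Tiwary, R.~de~Wolf,
\emph{Exponential lower bounds for polytopes in combinatorial optimization},
J.~ACM \textbf{62}(2) (2015), Art.~17.

\bibitem{GS}
R.~L.~Graham, N.~J.~A.~Sloane,
\emph{Lower bounds for constant weight codes},
IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{HW}
J.~H{\aa}stad, A.~Wigderson,
\emph{The randomized communication complexity of set disjointness},
Theory Comput. \textbf{3} (2007), 211--219.

\bibitem{KW}
V.~Kaibel, S.~Weltge,
\emph{A short proof that the extension complexity of the correlation polytope grows
exponentially}, Discrete Comput. Geom. \textbf{53} (2015), 397--401.

\bibitem{KuW}
P.~Kuang, Y.~Wang,
\emph{Covering the ternary cube by binary subcubes}, arXiv:2608.13252 (2026).

\bibitem{Orl}
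A.~Orlitsky,
\emph{Worst-case interactive communication I: Two messages are almost optimal},
IEEE Trans. Inform. Theory \textbf{36} (1990), 1111--1126.

\bibitem{Raz}
A.~A.~Razborov,
\emph{On the distributional complexity of disjointness},
Theoret. Comput. Sci. \textbf{106} (1992), 385--390.

\bibitem{Ser}
I.~S.~Sergeev,
\emph{Upper bounds for the monotone rank of the unique disjointness matrix},
arXiv:2607.27014 (2026).

\bibitem{VGGT}
A.~Vandaele, N.~Gillis, F.~Glineur, D.~Tuyttens,
\emph{Heuristics for exact nonnegative matrix factorization},
J.~Global Optim. \textbf{65} (2016), 369--400; arXiv:1411.7245.

\bibitem{Wel}
S.~Weltge,
\emph{Sizes of linear descriptions in combinatorial optimization},
PhD thesis, Otto-von-Guericke-Universit\"at Magdeburg, 2015.

\end{thebibliography}
\end{document}
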